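# Genus 11 curves with several pencils of degree six: a proof by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keneshlou and Schreyer proved by computer algebra that, for $5\le k\le 9$, the locus of 6-gonal curves of genus 11 with exactly $k$ pencils of degree six has a unirational component of the expected dimension. We give a short proof that uses neither syzygies nor machine computation and works in every characteristic. The same method gives their theorem on curves with ten pencils.

## 1. Introduction

We work over an algebraically closed field. Let $C$ be a smooth curve of genus 11 and gonality 6. A line bundle $A$ of degree 6 with $h^0(A)\ge2$ is then a complete base point free pencil. It is of *type I* if $h^0(2A)=3$, or equivalently $h^0(K_C-2A)=1$. Two pencils are *independent* if they map $C$ birationally onto its image in $\mathbb P^1\times\mathbb P^1$.

Let $\mathcal M_{11,6}(k)\subset\mathcal M_{11}$ be the locus of 6-gonal curves with exactly $k$ pencils of degree 6, these being mutually independent and of type I.

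**Theorem A.** *For $5\le k\le9$, the locus $\mathcal M_{11,6}(k)$ has a unirational irreducible component of dimension $30-k$. Its general member is the normalization of a plane curve of degree 9 with four ordinary triple points $P_1,\dots,P_4$ and five nodes $Q_1,\dots,Q_5$, passing through exactly $k-5$ of the points $R_1,\dots,R_5$. Here $R_j$ is the ninth base point of the pencil of cubics through the eight singular points other than $Q_j$.*

*In the deformation space of this general member, the 6-gonal divisor consists of $k$ smooth transversal branches.*

**Theorem B.** *The locus $\mathcal M_{11,6}(10)$ has a unirational irreducible component of dimension 26. Its general member is the normalization of a plane octic with ten nodes in general position.*

### Previous work

Both theorems, and the plane models, are due to Keneshlou and Schreyer [KS, Theorems 3.3, 4.1 and 4.2 of the arXiv version]. Theirs is the only proof I know of. It uses *Macaulay2*, on explicit examples, to compute:

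- tangent spaces to the families of plane curves;
- the minimal free resolution of the canonical curve and its first-order deformation in 30 parameters;
- the factorization of a $5k\times5k$ determinant;
- the rank of a Kodaira–Spencer map.

It also uses the theorem of Hirschowitz and Ramanan comparing the Koszul divisor with the gonality divisor.

### What is new

The contribution here is the proof, which needs none of those ingredients and no result of [KS]. It rests on two observations.

1. On the blown-up plane the curves have $C^2=25$ or $24$, so $C^2\ge4\cdot6$. This forces every pencil of degree at most 6 to come from the surface. The Hodge index theorem then lists the pencils.
2. Each pencil gives a branch of the gonality divisor, whose conormal vector is an explicit quadratic differential. Linear relations among these differentials lift to the surface, where they are ruled out by looking at poles and restricting to lines.

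The tools are classical. Lemma 2 is the vector bundle method of Lazarsfeld [L], Reider [R] and Donagi–Morrison [DM]; see [Kn, LC, A] for its use on rational surfaces. Lemma 1 uses the infinitesimal theory of pencils of Arbarello and Cornalba (see [ACG, Ch. XXI]). A closely related transversality condition is a hypothesis in Kemeny's work [Ke]. We prove both lemmas.

### Standard facts used

Besides Riemann–Roch, Serre duality and the Hodge index theorem, we use the following facts, all valid in any characteristic.

* **Del Pezzo surfaces** [D]. On the blow-up of $\mathbb P^2$ at $n$ general points, $|-K|$ is very ample for $n\le6$ and base point free for $n=7$. For $n=8$ it is a pencil with one reduced base point, and $|-2K|$ is base point free with $h^0(-2K)=4$.
* **Bertini** [J, Théorème 6.3]. If a linear system on a smooth quasi-projective variety is base point free and separates tangent vectors, its general member is smooth.
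* **Brill–Noether schemes** [ACGH, Ch. IV; ACG, Ch. XXI]. For a family of smooth curves of genus 11 over a smooth base $B$, the determinantal scheme $\mathcal W^1_6$ is proper over $B$, and its components have dimension at least $\dim B-1$. If $h^0(A)=2$, the tangent space to the fibre $W^1_6(C)$ at $A$ is dual to the cokernel of the multiplication map
$$\mu:H^0(A)\otimes H^0(K_C-A)\to H^0(K_C).$$

## 2. Three lemmas

For a pencil spanned by sections $x,y$ of a line bundle $N$ on a smooth variety, put
$$\theta_N=x\,dy-y\,dx\in H^0(\Omega^1(2N)).$$
Away from the base points, this is the differential of the map to $\mathbb P^1$.

For a type I pencil $A$ on $C$, let $s_A$ span $H^0(K_C-2A)$, and put
$$q_A=s_A\theta_A\in H^0(2K_C).$$
This is well defined up to a nonzero scalar.

**Lemma 1 (recognizing a component).** *Consider an irreducible family of curves of genus 11 whose image in $\mathcal M_{11}$ has dimension $30-r\ge21$. Suppose that its general member $C$ has gonality 6 and exactly $k$ pencils of degree 6, all of type I. Suppose also that the $q_A$ span a space of dimension at least $r$.*

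*Then the family dominates a component of $\mathcal M_{11,6}(k)$. If $r=k$, the 6-gonal divisor has $k$ smooth transversal branches at $C$.*

*Proof.* Let $(B,0)$ be an étale chart of the moduli stack at $C$, so that $T_0B=H^1(T_C)=H^0(2K_C)^*$.

For each pencil $A$, the source of $\mu$ has dimension 12. By the base point free pencil trick, $\ker\mu=H^0(K_C-2A)$ has dimension 1. So $\mu$ is onto, and $W^1_6(C)$ consists of $k$ reduced points. By properness, after passing to an étale neighbourhood of $0$, the scheme $\mathcal W^1_6$ is a disjoint union of $k$ pieces, each embedded in $B$ as a closed subscheme $B_A$.

Along a tangent vector $\xi\in T_0B_A$, the bundle $A$ and both its sections deform, hence so does the map $C\to\mathbb P^1$. Thus $\theta_A\xi=0$ in $H^1(2A)$. Pairing with $s_A$ gives $\langle q_A,\xi\rangle=0$. Therefore
$$\dim_0\bigcap_A B_A\le30-r.$$
Every curve in $B$ with at least $k$ pencils of degree 6 lies in this intersection. So our family dominates a component of the locus of such curves. If $r=k$, then since $\dim_0B_A\ge29$, the $B_A$ are smooth divisors with independent conormal vectors $q_A$.

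It remains to see that the pencils on the general $C$ are mutually independent. Otherwise two of them factor through a map $\pi:C\to C'$ of degree $\delta>1$, where $C'$ is the normalization of a curve of bidegree $(6/\delta,6/\delta)$. If $C'$ were rational, the gonality would force $\delta=6$, and the two pencils would coincide. So $\delta\in\{2,3\}$, and $C'$ has genus $1\le g'\le4$.

The map $\pi$ is separable, since it has prime degree and changes the genus. Its first-order deformations with fixed target form the space $H^0(\pi^*T_{C'}/T_C)$, of dimension $20-\delta(2g'-2)$. So such curves $C$ depend on at most
$$3g'-3+20-\delta(2g'-2)\le20$$
moduli. (For $g'=1$, the modulus of $C'$ is offset by its translations.) Our family has at least 21 moduli. ∎

In the next two lemmas, $X$ is a blow-up of $\mathbb P^2$ at distinct points, $K=K_X$, and $C\subset X$ is a smooth irreducible curve of genus 11 with $C^2\ge24$. Thus $C$ is nef and $K\cdot C=20-C^2<0$.

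**Lemma 2 (pencils come from the surface).** *Every base point free pencil of degree $d\le6$ on $C$ is the moving part of the restriction of a pencil contained in $|N|$, for some nef divisor $N$ on $X$ with*
$$2N\cdot C\le C^2,\qquad N\cdot C-N^2\le d. \tag{1}$$
*Moreover, if $C\sim2N$, the equation of $C$ is a $2\times2$ determinant of sections of $N$.*

*Proof.* Let $u,v\in H^0(A)$ span the pencil. The kernel of the surjection $(u,v):\mathcal O_X^2\to A$ is a rank 2 bundle with no nonzero sections. Its dual $\mathcal E$ has $c_1=C$ and $c_2=d$, and fits in
$$0\to\mathcal O_X^2\to\mathcal E\to\mathcal O_C(C)\otimes A^{-1}\to0 .$$
The quotient has degree at least 18, so it has a nonzero section. This section lifts to $\mathcal E$, since $H^1(\mathcal O_X)=0$. Hence $\mathcal E$ is globally generated outside a finite set.

Riemann–Roch gives $\chi(\mathcal E^\vee\otimes\mathcal E)=4+C^2-4d\ge4$. By Serre duality, there is either a non-scalar endomorphism of $\mathcal E$ or a nonzero map $\mathcal E\to\mathcal E(K)$. In the first case, subtract an eigenvalue. In the second, the determinant vanishes because $H^0(2K)=0$. Either way we obtain a map $\mathcal E\to\mathcal E(T)$ of generic rank one, with $T\in\{0,K\}$. Its kernel and image give an exact sequence
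$$0\to\mathcal O(M)\to\mathcal E\to I_Z(N)\to0,$$
where $Z$ is finite, $M+N\sim C$, and $M\cdot N+\operatorname{length}Z=d$.

The inclusion $I_Z(N)\subset\mathcal E(T)$ extends to a map $\mathcal O(N)\to\mathcal E(T)$. Compose it with $\mathcal E(T)\to I_Z(N+T)$.

- If the composite is zero, then $M+T-N$ is effective, so $N\cdot C\le M\cdot C$.
- If it is nonzero, then $T=0$, $Z=\emptyset$ and the sequence splits. We obtain the same inequality by exchanging $M$ and $N$ if necessary.

This proves (1). As a quotient of $\mathcal E$, the sheaf $I_Z(N)$ is generated outside a finite set, so $N$ is nef.

The dual map $\mathcal O(-N)\to\mathcal E^\vee\subset\mathcal O_X^2$ is a nonzero pair $x,y\in H^0(N)$ with $xu+yv=0$ on $C$. Since $(N-C)\cdot C<0$, sections of $N$ restrict injectively to $C$. So $u/v=-y/x$ on $C$, as required.

Finally, if $C\sim2N$, then $M\cdot N=C^2/4\ge d$, so $Z=\emptyset$. The sequence splits because $H^1(\mathcal O_X)=0$, and $C$ is the degeneracy locus of $\mathcal O_X^2\to\mathcal O(N)^2$. ∎

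**Lemma 3 (restriction to $C$).**

(a) *If $D$ is effective and $h^1(X,D)=0$, restriction gives $H^0(X,K+C-D)\cong H^0(C,K_C-D)$. Hence*
$$h^0(C,D)=D\cdot C-10+h^0(X,K+C-D).$$

(b) *If $R\ge0$ is a divisor on $C$ with $\deg R<-K\cdot C$, both of the following natural maps are injective:*
$$H^0\big(\Omega^1_X(K+C)\big)\to H^0\big(\Omega^1_X|_C(K_C+R)\big)\to H^0(2K_C+R).$$

*Proof.* (a) We have $H^0(K-D)=0$ and $H^1(K-D)=H^1(D)^*=0$.

(b) The first kernel is $H^0(\Omega^1_X(K))\subset H^0(\Omega^1_{\mathbb P^2}(-3))=0$. By the conormal sequence, the second kernel is $H^0(K|_C+R)$, which vanishes because the degree is negative. ∎

## 3. Proof of Theorem A

Put $m=k-5\in\{0,\dots,4\}$. Fix $P_1,\dots,P_4\in\mathbb P^2$ with no three collinear. Let $S$ be their blow-up, the quintic del Pezzo surface, with line class $H$ and exceptional curves $e_1,\dots,e_4$. It has five conic pencils
$$G_i=H-e_i\quad(i\le4),\qquad G_5=2H-e_1-\dots-e_4,$$
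and $\sum G_i=-2K_S$.

Put $H_i=-K_S-G_i$. Thus $H_5=H$, and for $i\le4$ the system $|H_i|$ consists of the conics through the three points other than $P_i$. Each $|H_i|$ blows $S$ down to a plane, so $h^0(2H_i)=6$.

Let $X$ be the blow-up of $S$ at five general points $Q_1,\dots,Q_5$, with exceptional curves $E_j$, and put $E=\sum E_j$. The unique cubic through the nine points gives a smooth elliptic curve $J\in|-K|$. Omitting pullbacks from the notation, we have
$$J^2=0,\qquad J\cdot E_j=1,\qquad -K_S=J+E.$$
The plane curves in the theorem have class
$$C=9H-3\textstyle\sum e_i-2E=3J+E,$$
so that $C^2=25$, $K\cdot C=-5$ and $p_a(C)=11$.

The pencil of cubics omitting $Q_j$ is $|F_j|$, where $F_j=J+E_j$. Its base point is the point $R_j\in J$ with $R_j\sim F_j|_J$. We have $G_i\cdot C=6$ and $F_j\cdot C=7$.

Define $R'\in J$ by $R'\sim(E_5-J)|_J$, so that
$$C|_J\sim R_1+R_2+R_3+R_4+R'.$$
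Any given nonzero class in $\operatorname{Pic}X$ is nontrivial on $J$ when the nine points are general, as one sees by moving them along a fixed cubic. So $R_1,\dots,R_5,R'$ are distinct and lie on none of the nine exceptional curves.

### Step 1. The family

For every $t$, the divisor $tJ+E$ has degree 5 on $J$. Start from $h^0(E)=1$ and $h^1(E)=0$. Restriction to $J$ and induction give
$$h^0(tJ+E)=1+5t,\qquad h^1(tJ+E)=0\qquad(t\ge0).$$
Thus $\dim|C|=15$, and $|C|$ cuts a complete series of degree 5 on $J$. Any four points of $J$ impose independent conditions on this series. So the system $\Lambda_m\subset|C|$ of curves through $R_1,\dots,R_m$ has dimension $15-m$. Its general member contains no other $R_j$; for $m=4$ this is because $R'\ne R_5$.

Write
$$2J+E=(J+E_1+E_2)+(J+E_3+E_4+E_5).$$
The summands are pulled back from the anticanonical classes of del Pezzo surfaces of degrees 2 and 3. So $|2J+E|$ is base point free and separates tangent vectors outside $E_3\cup E_4\cup E_5$. Permuting the indices, it does so everywhere. Since $\Lambda_4\supset J+|2J+E|$, Bertini shows that, away from $J$, a general member of $\Lambda_4$ is smooth and transverse to the nine exceptional curves.

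This member meets $J$ in the five distinct points $R_1,\dots,R_4,R'$, so it is smooth there too. It is connected because $h^1(-C)=h^1(2J+E)=0$. These properties are open, so they also hold for a general $C\in\Lambda_m\supset\Lambda_4$. Such a $C$ has genus 11, and its plane image has exactly the required ordinary singularities.

Let $V_m$ be the variety of these tuples $(Q_1,\dots,Q_5;C)$. It is open in a $\mathbb P^{15-m}$-bundle over an open subset of $S^5$, namely the projectivization of the vector bundle of equations. So **$V_m$ is rational of dimension $25-m=30-k$.**

### Step 2. All pencils of degree at most six

Take a base point free pencil of degree at most 6 on $C$, and let $N$ be given by Lemma 2. Consider the non-negative integers
$$n=N^2,\qquad a=N\cdot J,\qquad b_j=N\cdot E_j,\qquad b=\textstyle\sum b_j .$$
By adjunction, $a\equiv n \pmod 2$. By (1),
$$N\cdot C=3a+b\le\min(12,\,n+6). \tag{2}$$
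The Hodge inequality $25n\le(N\cdot C)^2$ now gives $n\le4$.

The class $\overline N=N+\sum b_jE_j$ comes from $S$. The Hodge inequality for $\overline N$ and $-K_S$ gives
$$5(n+b)\le5\big(n+\textstyle\sum b_j^2\big)\le(a+b)^2. \tag{3}$$

If $a=0$, the index theorem gives $N=b_1J$, and (2) gives $b_1\le1$. This contradicts $h^0(N)\ge2$. The remaining cases are these.

| $(a,n)$ | $(1,1)$ | $(1,3)$ | $(2,0)$ | $(2,2)$ | $(2,4)$ | $(3,3)$ |
|---|---|---|---|---|---|---|
| largest $b$ allowed by (2) | 4 | 6 | 0 | 2 | 4 | 0 |
| least $b$ with $5(n+b)\le(a+b)^2$ | 4 | 6 | 0 | 3 | 5 | 2 |

Only the first three columns survive.

* In case $(1,1)$, equality holds throughout (3). So $\overline N=-K_S$ and all $b_j\in\{0,1\}$. As $b=4$, we get $N=F_j$ for some $j$.
* In case $(1,3)$, the five integers $b_j$ have sum 6, so $\sum b_j^2\ge8$. Then (3) gives $55\le49$, which is false.
* In case $(2,0)$, the class $N$ comes from $S$, and $\sum_{i=1}^5N\cdot G_i=4$. So $N\cdot G_i=0$ for some $i$, and the index theorem gives $N=G_i$.

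The moving part of $|F_j|$ on $C$ has degree 6 if $R_j\in C$, and degree 7 otherwise. Hence **$C$ has gonality 6, and its pencils of degree 6 are**
$$G_1|_C,\dots,G_5|_C\qquad\text{and}\qquad A_j=F_j|_C-R_j\quad(1\le j\le m).$$
Step 4 will show that these $k$ pencils are distinct.

### Step 3. Type I, and the number of moduli

On $X$, the divisors $2G_i$, $2F_j$ and $H$ have $h^0=\chi=3$, $4$ and $3$ respectively. So they have $h^1=0$, and Lemma 3(a) applies.

**The case $D=2G_i$.** Here $K+C-D=2H_i-E$. Up to a scalar, this has a single section $\sigma_i$: the conic through five general points in the $i$-th plane model of $S$. So $G_i|_C$ is of type I, with $s_{G_i}=\sigma_i|_C$.

**The case $D=2F_j$, $j\le m$.** Here $K+C-D=E-2E_j$ has no sections, so $h^0(2A_j+2R_j)=4$. Since $|2F_j|$ is base point free, $h^0(2A_j+R_j)=3$. As $h^0(2A_j)\ge3$, the pencil $A_j$ is of type I. Riemann–Roch also gives $h^0(K_C-2A_j-R_j)=0$, that is,
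$$s_{A_j}(R_j)\ne0. \tag{4}$$

**The case $D=H$.** Here $K+C-D=J+G_5$. Restriction to $J$ gives $h^0(J+G_5)\le2+2$, so $h^0(C,H)=3$. Thus the line bundle $H|_C$ determines the plane model up to a projectivity.

Now $2H=G_1+G_2+G_3+G_4-G_5$, and $C$ has finitely many pencils of degree 6. So the abstract curve $C$ determines $H|_C$ up to finitely many choices. Only finitely many projectivities preserve $\{P_1,\dots,P_4\}$. Hence **$V_m\to\mathcal M_{11}$ has finite fibres**, and its image has dimension $30-k$.

### Step 4. The $k$ quadratic differentials are linearly independent

Suppose that
$$\sum_{i=1}^5\lambda_iq_{G_i}+\sum_{j=1}^m\nu_jq_{A_j}=0.$$
Put $R=R_1+\dots+R_m$. Since $m<5=-K\cdot C$, Lemma 3(b) applies. We lift each term to $H^0(\Omega^1_X|_C(K_C+R))$.

The differential $q_{G_i}$ lifts to the restriction of $\sigma_i\theta_{G_i}\in H^0(\Omega^1_X(K+C))$. This lift has no poles.

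Let $t_j$ be the canonical section of $\mathcal O_C(R_j)$. The form $\theta_{F_j}=x\,dy-y\,dx$ pulls back to $t_j^2\theta_{A_j}$ on $C$. So $q_{A_j}$ lifts to the rational section
$$t_j^{-2}\,s_{A_j}\,\theta_{F_j}|_C$$
of $\Omega^1_X|_C(K_C)$, which is regular away from $R_j$. At $R_j$, the sections $x,y$ are local coordinates on $X$, and $C$ is smooth. So $\theta_{F_j}|_C$, as a section of a rank 2 bundle, vanishes there to order exactly one. By (4), the lift has a pole of order exactly one at $R_j$.

By Lemma 3(b), the lifts satisfy the same linear relation. Only one of them has a pole at $R_j$, so every $\nu_j$ is zero. By Lemma 3(b) again, $\sum\lambda_i\sigma_i\theta_{G_i}=0$ on $X$, hence on $S$. The following claim then gives $\lambda_i=0$ for all $i$.

**Claim.** *Let $Q_1,\dots,Q_5\in S$ be general. If sections $\tau_i\in H^0(S,2H_i)$ vanish at all the $Q_j$ and satisfy $\sum_{i=1}^5\tau_i\theta_{G_i}=0$, then all $\tau_i$ are zero.*

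*Proof.* The claim asserts the fibrewise injectivity of a map of vector bundles on $S^5$. This is an open condition, so one configuration of points suffices.

Label the ten lines of $S$ by unordered pairs:
$$\ell_{i5}=e_i,\qquad \ell_{ij}=H-e_p-e_q\quad\text{for }\{i,j,p,q\}=\{1,2,3,4\}.$$
The pencils $G_i$ and $G_j$ map $\ell_{ij}$ isomorphically to $\mathbb P^1$, and the other three pencils contract it. Pulling the relation back to $\ell_{ij}$ therefore gives
$$\tau_i|_{\ell_{ij}}=0\iff\tau_j|_{\ell_{ij}}=0. \tag{5}$$

Choose the $Q_j$ to be general points of a smooth irreducible curve $Y\in|2H-e_1|$, that is, of a conic through $P_1$. We first show that, for $i\le4$ and any $j\ne i$,
$$\tau_i|_{\ell_{ij}}=0\ \Longrightarrow\ \tau_i=0. \tag{6}$$
Since $|H_i|$ contracts $\ell_{ij}$, we have $h^0(2H_i-\ell_{ij})=5$. The class $2H_i-\ell_{ij}-Y$ has anticanonical degree $6-1-5=0$, and it is nonzero because its intersection with $H$ is positive. So it is not effective. Thus $H^0(2H_i-\ell_{ij})$ restricts injectively to $Y$, and no nonzero element vanishes at five general points of $Y$. This proves (6).

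Now $\tau_5$ is a plane conic through five points of the conic $Y$, so it vanishes on $e_1=\ell_{15}$. By (5) and (6), $\tau_1=0$. Applying (5) and (6) to $\ell_{12},\ell_{13},\ell_{14}$ gives $\tau_2=\tau_3=\tau_4=0$. The relation then gives $\tau_5=0$. ∎

So the $k$ differentials are independent, and in particular the $k$ pencils are distinct. All the hypotheses of Lemma 1 now hold with $r=k$. Since $V_m$ is rational, Theorem A follows. ∎

## 4. Proof of Theorem B

Now let $X$ be the blow-up of $\mathbb P^2$ at ten general points $p_1,\dots,p_{10}$, of which the first four are fixed. Let $E_i$ be the exceptional curves. The divisor $L=4H-\sum E_i$ has $L^2=6$ and $h^0(L)=5$. It is very ample, and embeds $X$ as the classical Bordiga surface (see [DG]).

A general $C\in|2L|$ is smooth of genus 11, has $C^2=24$, and normalizes an octic with ten nodes. Restriction to $C$ gives $h^0(2L)=1+14=15$. So these curves form a rational family of dimension $12+14=26$.

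**The pencils.** Take a base point free pencil of degree at most 6 on $C$, and let $N=hH-\sum b_iE_i$ be given by Lemma 2.

If $N=L$, the equation of $C$ is a quadratic form of rank at most 4 in a basis of $H^0(L)$. Such forms make up a variety of dimension $14<h^0(2L)$, so this does not happen for general $C$.

Hence $D=L-N$ is nonzero. By (1), $D\cdot L\ge0$ and $D^2\ge0$. The index theorem gives $N\cdot H>0$ and $D\cdot H>0$, so $1\le h\le3$. Then
$$0\le N^2+D^2=h^2+(4-h)^2-\sum_{i=1}^{10}\big(b_i^2+(1-b_i)^2\big)\le10-10=0 .$$
So $h\in\{1,3\}$, all $b_i\in\{0,1\}$, and $N^2=0$. If $h=3$, then $N$ is the class of the cubic through nine general points, which does not move. Therefore $N=H-E_i$ for some $i$. Thus $C$ has gonality 6, and its pencils of degree 6 are the $A_i=(H-E_i)|_C$.

**Type I and moduli.** We have
$$K+C-2(H-E_i)=3H-\sum_{j\ne i}E_j+E_i .$$
Up to a scalar, its only section is given by the cubic $c_i$ through the nine points other than $p_i$. By Lemma 3(a), $A_i$ is of type I.

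Since $K+C-H=L$, the same lemma gives $h^0(C,H)=3$. Also $5H|_C=\sum A_i-K_C$. As in Step 3, the map to $\mathcal M_{11}$ has finite fibres, so its image has dimension 26.

**Any four of the $q_{A_i}$ are independent.** By Lemma 3(b), a relation among, say, the first four gives
$$\sum_{i=1}^4\lambda_ic_i\theta_i=0\quad\text{on }\mathbb P^2,$$
where $\theta_i$ is the form attached to the pencil of lines through $p_i$.

Pull this back to the line $\ell=\overline{p_1p_2}$. The forms $\theta_1,\theta_2$ become zero. The forms $\theta_3,\theta_4$ become nonzero elements of the one-dimensional space $H^0(\Omega^1_\ell(2))$. So for some $\alpha\neq0$, the cubic $\lambda_3c_3+\alpha\lambda_4c_4$ vanishes on $\ell$.

This cubic also vanishes at $p_5,\dots,p_{10}$, which lie off $\ell$ and on no conic. So it is zero. As $c_3$ and $c_4$ are not proportional, $\lambda_3=\lambda_4=0$. By symmetry, $\lambda_1=\lambda_2=0$.

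In particular the ten pencils are distinct. Lemma 1 with $k=10$ and $r=4$ proves Theorem B. ∎

## References

[A] M. Aprodu, *Lazarsfeld–Mukai bundles and applications. II*, arXiv:1312.5055.

[ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of Algebraic Curves II*, Springer, 2011.

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[D] M. Demazure, *Surfaces de Del Pezzo II–V*, in Lecture Notes in Math. 777, Springer, 1980.

[DG] E. Davis, A. Geramita, *Birational morphisms to $\mathbb P^2$: an ideal-theoretic perspective*, Math. Ann. 279 (1988).

[DM] R. Donagi, D. Morrison, *Linear systems on K3-sections*, J. Differential Geom. 29 (1989).

[J] J.-P. Jouanolou, *Théorèmes de Bertini et applications*, Birkhäuser, 1983.

[Ke] M. Kemeny, *Betti numbers of curves and multiple-point loci*, arXiv:1804.09221.

[Kn] A. L. Knutsen, *Exceptional curves on Del Pezzo surfaces*, Math. Nachr. 256 (2003).

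[KS] H. Keneshlou, F.-O. Schreyer, *The unirational components of the strata of genus 11 curves with several pencils of degree 6 in $\mathcal M_{11}$*, Doc. Math. 26 (2021); arXiv:1903.00254.

[L] R. Lazarsfeld, *Brill–Noether–Petri without degenerations*, J. Differential Geom. 23 (1986).

[LC] M. Lelli-Chiesa, *Green's conjecture for curves on rational surfaces with an anticanonical pencil*, Math. Z. 275 (2013).

[R] I. Reider, *Vector bundles of rank 2 and linear systems on algebraic surfaces*, Ann. of Math. 127 (1988).
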